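# Range-based attacks on links in scale-free networks: when do short-range links matter more?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that scale-free networks lose more efficiency when their short-range links are removed than when their long-range links are, provided that the scaling exponent is near 3. We determine rigorously the leading-order damage of both attacks on large random networks with bounded connectivities, all at least 3. Removing a small fraction $f$ of links costs a relative efficiency of order $f$ for the short-range attack, but only of order $f/[\ln(1/f)]^{\sigma}$ for the long-range attack, with $\sigma>0$ unless the network is regular. Weak short-range attacks are therefore the more destructive ones at every finite exponent. At fixed small $f$, the order is reversed at an exponent that grows as $\ln\ln\ln(1/f)$.

---

In the small-world model of Watts and Strogatz [1], distances are short because a few links join otherwise remote nodes. Watts [2] measured this by the *range* of a link, the distance between its ends once it is deleted. Motter, Nishikawa, and Lai [3] found that scale-free networks can behave in the opposite way. In simulations of random networks with 5000 nodes and connectivity distribution $P(k)\sim k^{-\gamma}$, deleting the links of shortest range did more harm for $\gamma=3$ and $5$, while deleting those of longest range did more harm for $\gamma=2.5$ and $\infty$. They concluded that short-range links dominate in a finite interval of exponents, and attributed this to the load that such links carry.

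Gong *et al.* [4] supported this explanation with an approximate calculation for the removal of a single link. The distance between two nodes [5] and the shortest cycle through one node [6] have also been analyzed, as has the removal of nodes according to strictly local centralities [7]. These works do not give the efficiency after a range-based attack. The range depends on about $\sqrt N$ of the $N$ nodes, and the ranges along a path are correlated, because a short cycle gives a short range to all of its links. To our knowledge, no rigorous comparison of the two attacks has been available.

Here we give such a comparison for the semirandom model of Ref. [3]. We show that the cycles that determine the ranges form a Poisson process of infinite lines on a random tree. Apart from ties, the short-range attack deletes these lines and the long-range attack deletes everything else. Such line processes have been studied on the 3-regular tree by Blanc [8]. We then turn this local picture into matching upper and lower bounds on the efficiency.

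The attacks are those of Ref. [3]. Let $\ell_e$ be the length of the shortest cycle through the link $e$ in the intact network, so that its range is $\ell_e-1$. Ties are broken by independent marks $U_e$, uniform on $[0,1]$. The short-range (S) attack removes the fraction $f$ of links with smallest $\ell_e+U_e$, and the long-range (L) attack the fraction with largest. The efficiency $E$ is the average of the reciprocal distance over pairs of nodes [9]. If $E'$ is its value after the attack, the *damage* is $D=1-E'/E$.

The network is a uniformly random simple graph with prescribed connectivities in $[k_{\min},K]$, where $k_{\min}\ge3$ and $K$ are constants. There are $NP(k)+O(N^{2/3})$ nodes of connectivity $k$, with $P(k_{\min})\ge p_0>0$, and $M$ half-links in total. Put

$$
\nu=\frac{\langle k(k-1)\rangle}{\langle k\rangle},\quad
m=\frac{\langle k(k-1)(k-2)\rangle}{\langle k\rangle\,\nu(\nu-1)},\quad
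b=k_{\min}-1,\quad
\sigma=2\Big(\frac{\ln\nu}{\ln b}-1\Big).
$$

Let $Z_j$ be the branching process with $Z_0=1$ in which an individual has $k-1$ children with probability $kP(k)/\langle k\rangle$. The limit $W=\lim Z_j/\nu^j$ is positive and has finite moments, with $\mathbb EW=1$ and $\mathbb EW^2=m$. Let $X$ be the product of two independent copies of $W$.

Each attack has an integer threshold $\ell$ and a tie probability $\theta\in[0,1)$. Write $\Lambda=\nu^{\ell}/[(\nu-1)M]$. For the short-range attack, fix $(\ell,\theta)$ by $\Lambda[1+(\nu-1)\theta]=f$ and define

$$
\alpha_S=m^2\kappa f,\qquad
\kappa=\frac{1-1/\nu}{1+(\nu-1)\theta}\Big[1+\frac{\nu(\nu-1)\theta}{\nu-1+\theta}\Big].\tag{1}
$$

Direct inspection gives $1-\nu^{-1}\le\kappa\le1-\nu^{-2}$. For the long-range attack, fix $(\ell,\theta)$ by $\mathbb E\,g(X)=f$ and define

$$
\alpha_L=\mathbb E[Xg(X)],\qquad g(x)=\theta e^{-\Lambda x}+(1-\theta)e^{-\nu\Lambda x}.\tag{2}
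$$

Both quantities depend on $N$ only through the fractional part of $\log_\nu M$.

Below, $C$ and $c$ are positive constants depending only on $K$ and $p_0$, the symbol $\asymp$ means equality up to such constants, and $C_f$ may also depend on $f$. The limit $N\to\infty$ is always taken first. Terms $o(1)$ vanish in this limit, while terms $o_f(1)$ vanish as $f\to0$, uniformly in $P$. "With high probability" (whp) means with probability $1-o(1)$. Our results are the following.

**(I) Weak attacks.** *Whp,*

$$
D_S=[1+o_f(1)]\frac{\alpha_S}{\ln\nu},\qquad D_L=[1+o_f(1)]\frac{\alpha_L}{\ln\nu},\qquad \alpha_L\asymp\frac{f}{[\ln(1/f)]^{\sigma}}.\tag{3}
$$

*In particular, $D_S/D_L$ diverges as $f\to0$ for every nonregular $P$. For regular networks, $\alpha_L=f>\alpha_S$.*

**(II) Crossover.** *Let $P(k)\propto k^{-\gamma}$ with $K>k_{\min}$ and $0\le\gamma\le\infty$, and put*

$$
\gamma_*(f)=\frac{\ln\ln\ln(1/f)}{\ln(1+1/k_{\min})}.\tag{4}
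$$

*For all small $f$, whp $D_S>D_L$ if $\gamma\le\gamma_*-C$, and $D_S<D_L$ if $\gamma\ge\gamma_*+C$.*

**(III) Strong attacks.** *There is $f_1<1$ such that $D_S\to1$ in probability for every $f>f_1$. For every $f<1$, whp $D_L$ is bounded away from 1.*

We work with a uniformly random pairing of the half-links. It is simple with probability bounded away from zero [10], so statements holding whp carry over. Condition on a subgraph $\Phi$ with at most $N^{2/3}$ nodes being present. An *excursion* is a path joining two free half-links of $\Phi$ whose interior nodes lie outside $\Phi$. Each pairing has probability $[1+O(N^{-1/3})]/M$, and $\sum_ik_i(k_i-1)=M\nu[1+O(N^{-1/3})]$. Hence, for $u=O(\ln N)$ and two given half-links,

$$
\mathbb E[\text{number of excursions with }u\text{ links}]\le C\nu^{u-1}/M.\tag{5}
$$

In the same way, there are on average at most $C\nu^u$ paths of length $u$ leaving a given half-link, and $[1+o(1)]M\nu^{u-1}$ oriented paths of length $u$ in the network.

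We first describe the ranges. Locally the network is a tree $T$, in which every half-link $s$ starts a copy of the branching process, with limit $W_s$. A *line* is a doubly infinite path in $T$. Give the set of lines containing a path of $t$ links the mass $\nu^{1-t}W_sW_{s'}$, where $s$ and $s'$ are its end links, oriented outward. This defines a measure $\mu$, because $\nu W_s$ is the sum of $W$ over the children of $s$. For each integer $h$, take an independent Poisson process of lines with *label* $h$ and intensity $\nu^h\mu/M$. Let $\ell_e$ be the least label of a line through $e$. The lines with label below $\ell$ have intensity $\Lambda\mu$, and those through $e$ have mass $X_e$, the product of the two limits at $e$.

**(A)** *There is $\eta=\eta(K)>0$ with the following property. Let $|\ell-\log_\nu N|$ be bounded. Let $\Phi$ have at most $N^\eta$ nodes and be either a forest or a graph with a single cycle, longer than $\ell$. Attach independent branching trees to its free half-links, and let $w_i$ be the sum of their limits at node $i$. On each path of $\Phi$ with $t\ge1$ links and ends $i,j$, place a Poisson number of segments of label $h$ with mean*

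$$
w_iw_j\,\nu^{h-t-1}/M.\tag{6}
$$

*Given that $\Phi$ is present, the values $\min(\ell_e,\ell+1)$, $e\in\Phi$, can be coupled to those defined by the segment labels, with failure probability at most $N^{-\eta}$.*

For a forest, the segments are the intersections of the lines with $\Phi$. Our proof of (A) adapts the collision method of Refs. [5,11].

By Eq. (5), each of two events has probability at most $N^{-1/2+O(\eta)}$, and we exclude both. The first is the existence of an excursion with at most $\ell/2+1$ links. The second is the existence of an excursion with at most $\ell$ links that is joined to itself or to $\Phi$ by a further path of at most $\ell/2+1$ links. Segments with $h-t\le\ell/2+1$ are equally unlikely. Every cycle of length at most $\ell$ through a link of $\Phi$ now consists of one excursion and one path in $\Phi$. That path is shorter than $\ell/2$ and so is determined by its ends. It thus suffices to show that the numbers of excursions with $u\le\ell$ links between half-links $s\ne s'$ are close to independent Poisson variables with means $W_sW_{s'}\nu^{u-1}/M$.

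Order the free half-links, and let each be level 0 of its own family. For $j=0,\dots,\lceil\ell/2\rceil$, and for each $s$ in turn, pair the unpaired level-$j$ half-links of family $s$; call this round $(j,s)$. If the partner lies at a new node, the other half-links of that node enter level $j+1$. Otherwise a *collision* occurs. During this round, the unpaired half-links of another family $s'$ are at level $j'=j+1$ if $s'<s$, and at level $j'=j$ if $s'>s$. A collision with one of them creates an excursion with $u=j+j'+1$ links, so each combination of $\{s,s'\}$ and $u$ is tested in exactly one round. Conversely, by the second exclusion, the exploration reaches every node of an excursion with $u\le\ell$ along that excursion, which therefore arises from one collision.

Let $R=\lfloor\ln N/(10\ln K)\rfloor$ and $\epsilon_N=2^{-R/3}$, and take $\eta$ much smaller than $1/\ln K$. The first $R$ levels can be coupled to the branching trees with error $O(N^{\eta+1/10-1/3})$. Condition on them, and put $V_s=Z_R(s)/\nu^R$. Always $Z_R(s)\ge2^R$, and by Markov's inequality all $V_s\le N^{3\eta}$ except with probability $O(N^{-2\eta})$.

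We claim that, up to a further error $O(N^{-2\eta})$, the unpaired half-links of family $s$ at level $j\ge R$ number $V_s\nu^j[1+O(\epsilon_N\ln N)]$ whenever they are used. As long as this holds, at most $N^{1/2+O(\eta)}$ half-links are exposed. The offspring law is then within $O(N^{-1/3})$ of its limit, and Markov's inequality bounds the number of collisions by $N^{O(\eta)}\ll\epsilon_N2^R$. Azuma's inequality bounds the relative fluctuation in each round by $\epsilon_N$, except with probability $2\exp(-c2^{R/3})$. The claim follows by induction.

Given the past, each step of round $(j,s)$ therefore collides with family $s'$ with probability $V_{s'}\nu^{j'}[1+O(\epsilon_N\ln N)]/M$. These probabilities are at most $N^{-1/2+O(\eta)}$, and their sum over all steps is at most $N^{O(\eta)}$. Coupling each step to Poisson variables shows that the collision counts are within total variation distance $\epsilon_NN^{O(\eta)}$ of independent Poisson variables with means $V_sV_{s'}\nu^{u-1}/M$. In the branching trees, Chebyshev's inequality gives $|W_s/V_s-1|\le\epsilon_N$ except with probability $C\epsilon_N$. Thus $V$ may be replaced by $W$, which proves (A).

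We may include in $\Phi$ balls with at most $N^\eta$ nodes in total, since these are branching trees up to an error $O(N^{\eta-1/3})$. When we sum over all placements of $\Phi$, the connectivities of its nodes become independent, up to an error $N^{-1/4}$ for the graphs of logarithmic size used below. Their law is proportional to $kP(k)$ at the end of a path and to $k(k-1)P(k)$ at an interior node, where $\mathbb Ew_i=m(\nu-1)$. We call this the *path law*.

Next we estimate $\alpha_L$, using a standard argument for small values of $W$ [12]. Since $Z_i\ge b^i$, the variable $W$ is at least $\nu^{-i}$ times a sum of $b^i$ independent copies of itself. The Chernoff bound, with $e^{-x}\le1-x+x^2/2$, gives

$$
\mathbb P[W\le(1-\epsilon)(b/\nu)^i]\le\exp(-\epsilon^2b^i/2m).\tag{7}
$$

Note that $\Lambda\to\infty$ as $f\to0$, because $f\ge e^{-\nu\Lambda}$. Choose $j$ with $(\nu^2/b)^j\le\Lambda<(\nu^2/b)^{j+1}$, and put $\xi=(b/\nu)^{2j}=(b^j)^{-\sigma}$, so that $\Lambda\xi\asymp b^j$.

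With probability at least $e^{-Cb^j}$, the first $j$ generations on both sides of a link are minimal, and then $X$ has conditional mean $\xi$. Jensen's inequality gives $f\ge e^{-Cb^j}$. In the other direction, Eq. (7) gives $f\le\mathbb P(X\le\xi/4)+e^{-\Lambda\xi/4}\le3e^{-cb^j}$. Hence

$$
b^j\asymp\ln(1/f),\qquad \xi\asymp[\ln(1/f)]^{-\sigma},\qquad\Lambda\le[\ln(1/f)]^C.
$$

Apply Eq. (7) with $i=j+j_0$, where $j_0=j_0(\epsilon)$ is a large constant. We obtain

$$
\mathbb P(X<x_-)\le f^4,\qquad x_-=(1-\epsilon)^2(b^{j+j_0})^{-\sigma}.\tag{8}
$$

Also, $g(x)\le f^2$ for $x\ge C\xi$. Therefore

$$
x_-(f-f^4)\le\alpha_L\le C\xi f+f^2,\tag{9}
$$

which is the last relation in Eq. (3). Until the proof of (II) we take $\epsilon=1/2$ in Eq. (8), so that $\Lambda x_-\ge c\ln(1/f)$.

We can now replace the attacks by *threshold attacks*. These remove the links with $\ell_e+U_e<\ell+\theta$ (short range) or $\ell_e+U_e>\ell+1-\theta$ (long range). Given $T$, a link is removed with probability $1-(1-\theta)e^{-\Lambda X_e}-\theta e^{-\nu\Lambda X_e}$ or $g(X_e)$, respectively. Applied to one and to two links, (A) shows that the fraction removed concentrates at $f+O(f^2)$ or $f$, respectively.

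The true attack thus lies whp between the threshold attacks with parameters $f\pm Cf^2$. Such a shift changes $\alpha_S$ by $O(f^2)$, since Eq. (1) is Lipschitz in $f$. It changes $\alpha_L$ by $O(f^{3/2})$, by Hölder's inequality. Both changes are negligible, and the efficiency is monotone in the set of links, so we consider threshold attacks from now on. We write $\alpha$ for $\alpha_S$ or $\alpha_L$.

Under a weak long-range attack, removed links rarely come in pairs. Suppose that each end of $e'$ carries a half-link that leads neither into $e'$ nor toward $e$, and that their limits are independent copies of $W$. The lines through both half-links cover $e'$, avoid $e$, and have mass distributed as $\nu^{-2}X$. Equation (8) then gives

$$
\mathbb P(e\text{ and }e'\text{ removed})\le f^4+f^c\,\mathbb P(e\text{ removed}).\tag{10}
$$

We turn to the survival of long paths. Fix a small $\varepsilon>0$, put $\alpha^\pm=(1\pm\varepsilon)\alpha$, and let $f$ be small in terms of $\varepsilon$.

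**(B)** *Let $\Theta$ be a path, or the union of two paths with common ends that differ along one stretch, with $|\Theta|$ links. Under the path law, in the segment model, all links of $\Theta$ survive with probability at most $C_fe^{-\alpha^-|\Theta|}$.*

Consider first the short-range attack. Given the $w_i$ and the marks, a path with nodes $0,1,2,\dots$ survives with probability $e^{-\Lambda S}$, where

$$
S=\sum_{i<j}w_iw_j\nu^{-(j-i)-1}[1+(\nu-1)I_{ij}].\tag{11}
$$

Here $I_{ij}$ indicates that some link between $i$ and $j$ has $U_e<\theta$. The mean of $\Lambda S$ per link is

$$
\Lambda m^2(\nu-1)^2\sum_{t\ge1}\nu^{-t-1}\big\{1+(\nu-1)[1-(1-\theta)^t]\big\}=\alpha_S.\tag{12}
$$

Cut the unbranched stretches of $\Theta$ into disjoint windows of $n=\lceil f^{-1/2}\rceil$ interior nodes, and keep only the segments lying inside a window. This can only help survival, and it makes the windows independent. In one window, $\Lambda S$ has mean $n\alpha_S+O(f)$ and second moment $O(n^2f^2)$. The window survives with probability $1-[1-o_f(1)]n\alpha_S$, and (B) follows.

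For the long-range attack, put $n=\lceil\ln(1/f)\rceil^2$ and $t_0=\lceil C\ln(1/f)\rceil$, with $C$ large. Use node-disjoint windows of $n+2t_0$ links, all of whose nodes are interior, and call the central $n$ links of a window a *block*. Only labels up to $\ell$ matter. Call a segment *extended* if it has more than $t_0$ links. Let $\chi_B$ indicate that block $B$ would lose a link if the extended segments were erased. This variable depends only on its window.

On a doubly infinite path under the path law, the trees on the two sides of a link are biased by their limits $W$ [13]. Each link is then removed with probability $\mathbb E[Xg(X)]=\alpha_L$. Erasing segments can only increase the removal, so inclusion-exclusion and Eq. (10) give

$$
\mathbb P(\chi_B=1)\ge n\alpha_L-n^2(f^4+f^c\alpha_L)=[1-o_f(1)]n\alpha_L.\tag{13}
$$

Call node $i$ *heavy* if $w_i>\nu^{t_0/4}$, and let its *zone* be the part of $\Theta$ within distance $4\log_\nu w_i$. An extended segment with $t$ links either lies in the zone of a heavy end or has $w_iw_j\le\nu^{t/2}$. By Eq. (6), segments of the latter kind can be embedded in a Poisson family $\Pi$ with mean $\Lambda\nu^{-t/2}$ on each path with $t>t_0$ links, independent of all $w_i$ and $\chi_B$.

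If $\Theta$ survives, every block with $\chi_B=1$ meets a zone or a member of $\Pi$. A zone meets at most $C(1+n^{-1}\ln w_i)$ blocks, and a member of $\Pi$ at most $2+t/n$. For small $f$, the indicator of survival is therefore at most

$$
\prod_Bn^{-\chi_B}\prod_{i\text{ heavy}}n^Cw_i\prod_{\Pi}n^2\nu^{t/4}.
$$

By the choice of $t_0$, the last product has mean at most $e^{f^2|\Theta|}$, and the factor belonging to each node has mean at most $1+f^2$. The windows are independent. Each of them, together with its nodes, contributes at most $1-(1-1/n)\mathbb P(\chi_B=1)+Cnf^2$. Since $t_0/n$ and $f^2/\alpha_L$ are $o_f(1)$, Eq. (13) completes the proof of (B).

The upper bound on the efficiency now follows. By (A) and (B), the expected number of surviving paths of length $t=O(\ln N)$ is at most $C_fN\nu^t(e^{-\alpha^-t}+N^{-\eta})$. For any fixed small $\epsilon'>0$, the sum over $t\le(1-\epsilon')\ln N/(\ln\nu-\alpha^-)$ is smaller than $N^2$ by a power of $N$. Thus whp

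$$
E'\ln N\le\ln\nu-\alpha^-+o(1).\tag{14}
$$

The same count without an attack gives $E\ln N\le\ln\nu+o(1)$.

For the lower bound we need two properties of the intact network, both holding whp. First, every set $S$ of at most $N/2$ nodes has at least $c|S|$ links to its complement. This is known for random pairings with connectivities between 3 and $N^{0.02}$ [14].

Second, for each $\beta>0$, any $s\le\epsilon_0N$ nodes span a graph that becomes a forest after deleting at most $2\beta s+\ln N$ links, where $\epsilon_0=\epsilon_0(\beta,K)>0$. Indeed, the probability that some $s$ nodes span more than $(1+\beta)s$ links is at most $\binom Ns2^{Ks}(Cs/N)^{(1+\beta)s}$, whose sum over $s\le\epsilon_0N$ is $o(1)$. Moreover, whp there are at most $\ln N$ cycles shorter than $1/\beta$, so at most $\beta s+\ln N$ components of the spanned graph contain a cycle.

Fix $r$ such that $Q=2^{r-2}\ge4K$. The $r$-ball of a node consists of the links having an end at distance less than $r$ from it. Whp all but $o(N)$ of the $(r+1)$-balls are trees. In a tree $r$-ball, each link at the center starts at least $2Q$ paths of length $r$.

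There is a constant $\epsilon_1>0$ for which the following holds. Let $\ln^2N\le|S|\le\epsilon_1N$. Suppose that each node of $S$ has a tree $r$-ball and two links that each start at least $Q$ paths of length $r$ ending in a set $S'$. Then

$$
|S'|\ge Q|S|/2.\tag{15}
$$

To see this, apply the second property to the union of the balls, with $\beta=K^{-2r-2}/16$. Each deleted link lies in at most $2K^{r+1}$ balls, so at least half of the balls remain intact. Root the resulting forest. At the center of an intact ball, one of the two links points away from the root. The $Q$ paths that it starts end at $r$th-generation descendants of the center, and distinct centers have distinct such descendants.

Let $A_0$ be the set of nodes whose $r$-ball is a tree with no removed link. Let $A_{j+1}$ consist of the nodes of $A_0$ having two links that each start at least $Q$ paths of length $r$ ending in $A_j$.

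**(C)** *Whp the complement of each $A_j$ has at most $CfN$ nodes. Moreover, fix $0<\delta<1/4$ and let $J=\lceil2\delta\log_2N\rceil$. For every $S\subset A_J$ with $|S|\ge N^{1-2\delta}$, all but $o_f(1)\alpha N$ nodes lie within distance $C\delta\ln N$ of $S$ after the attack.*

The first assertion follows by a sparsity argument like the one used for cores of random graphs [15]. The complement of $A_0$ has at most $u_0N$ nodes, with $u_0=Cf<\epsilon_1/2$. Assume that the complement of $A_j$ has at most $2u_0N$ nodes. A node of $A_0\setminus A_{j+1}$ has at least three links, so two of them each start more than $Q$ paths ending outside $A_j$. If there were more than $u_0N$ such nodes, Eq. (15) would give at least $Qu_0N/2>2u_0N$ nodes outside $A_j$. This contradiction completes the induction.

For the second assertion, apply Eq. (15) successively from $A_J$ to $A_{J-1}$, then to $A_{J-2}$, and so on. The set reached from $S$ by surviving paths at least doubles every $r$ steps, until it has $\epsilon_1N$ nodes. Only $O(fN)$ links were removed, so the first property shows that a bounded number of further steps reaches all but $\epsilon_1N$ nodes.

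It remains to reach most of the rest. Call a node *clean* if its $(r+1)$-ball is a tree and one of the branches at the center contains no removed link. An unclean node with a tree ball has removed links in three branches. In the short-range attack this requires two lines, which has probability $O(f^2)$. In the long-range attack, Eq. (10) bounds the probability by $Cf^{1+c}$. By (A) and Chebyshev's inequality, whp there are $N_u=o_f(1)\alpha N$ unclean nodes.

Let $Y_t$ be the set of nodes at distance greater than $t$ from $S$, and suppose that $|Y_t|\le\epsilon_1N$. A clean node of $Y_{t+r+1}$ has a neighbor in its intact branch with two links that each start $2Q$ surviving paths of length $r$. All these paths end in $Y_t$. Applying Eq. (15) to such neighbors, each of which serves at most $K$ nodes, we find

$$
|Y_{t+r+1}|\le N_u+K\ln^2N+|Y_t|/2.
$$

After $\sqrt{\ln N}$ more steps, at most $2N_u+o(N)$ nodes remain. This proves (C).

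We now set $\delta=7\varepsilon\alpha$ and $L=\lfloor\ln N/(\ln\nu-\alpha^+)\rfloor$. Call a path of length $L$ *good* if it survives and both ends lie in $A_J$. Membership in $A_J$ is determined by a ball of radius $(J+1)r+1$. For small $f$ this ball has at most $N^{\eta/2}$ nodes, so (A) applies.

**(D)** *Under the path law on $T$, a path is good with probability at least $e^{-\alpha^+L}/C_f$.*

Let $\pi$ be the survival probability of the path given $T$. We first show that

$$
\mathbb E[-\ln\pi]\le[1+o_f(1)]\alpha L+C_f.\tag{16}
$$

For the short-range attack, this follows from Eqs. (11) and (12) and Jensen's inequality over the marks.

For either attack, given $T$, the surviving set is a monotone function of the Poisson lines and the marks, so Harris's inequality applies. For the long-range attack it gives $-\ln\pi\le\sum_e\psi(X_e)$, where $\psi(x)=-\ln[1-g(x)]\le1/(\Lambda x)$. By Eq. (7), $\psi(X)$ has a finite second moment. Seen from a link at distances $a$ and $a'$ from the ends, the path law has density $Z_aZ'_{a'}/\nu^{a+a'}$ relative to two independent branching trees. This density converges to $X$ in mean square, exponentially fast in $\min(a,a')$. Hence the sum has mean at most $L\,\mathbb E[X\psi(X)]+C_f$. For $X\ge x_-$ we have $\psi\le(1+Cf^c)g$, and the event $X<x_-$ contributes at most $f^4/\Lambda$. This proves Eq. (16).

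By (A) and (C), the root of $T$ lies outside $A_J$ with probability at most $Cf$. Seen from an end, the path law has a density of bounded second moment, namely the normalized number of paths of length $L$ from the root. So an end lies outside $A_J$ with probability at most $C\sqrt f$. Let $\mathcal E$ be the event that each end lies in $A_J$ with probability at least $1/2$ given $T$. Then $\mathbb P(\mathcal E)\ge1-C\sqrt f$. The inequalities of Harris and Jensen bound the probability of a good path from below by

$$
\tfrac14\mathbb E[\pi1_{\mathcal E}]\ge\tfrac14\mathbb P(\mathcal E)\exp\{-\mathbb E[-\ln\pi]/\mathbb P(\mathcal E)\},
$$

and (D) follows.

The number $\mathcal N$ of good oriented paths thus has mean at least $N^2/C_f$. By (A), two disjoint paths are good independently, up to an error $O(N^{-\eta})$. This is negligible because $e^{-\alpha^+L}=N^{-O(f)}$. If two paths intersect, decompose the second into stretches of the first, excursions, and two free ends. Equation (5) shows that such pairs form a fraction $N^{-1+o(1)}$ of all pairs. By Chebyshev's inequality, whp $\mathcal N\ge N^2/C_f$.

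We must also check that these paths do not join too few pairs of nodes. Let $\mathcal N_2$ count the ordered pairs of surviving oriented paths of length $L$ with the same ends. Suppose that the second path makes $q$ excursions from the first, of total length $s$. By Eq. (5), the expected number of such pairs before the attack is at most

$$
CN\nu^{L+s}(CL^3/M)^q.
$$

The terms with $q\ge2$, and those with $q=1$ and $s\le0.9\log_\nu N$, sum to $N^{1.9+O(f)}$ at most. In the remaining terms, either the paths coincide or their union is a graph $\Theta$ with $L+s$ links and one cycle, of length $2s>\ell$. Statements (A) and (B) apply to both cases and give

$$
\mathbb E\mathcal N_2\le N^{2+o(1)}e^{2(\alpha^+-\alpha^-)L}.
$$

Since $\ln\nu\ge\ln2$, whp $\mathcal N_2\le N^{2+\delta}$. By the Cauchy–Schwarz inequality, at least $\mathcal N^2/\mathcal N_2\ge N^{2-\delta}/C_f$ ordered pairs of nodes of $A_J$ are within distance $L$ after the attack.

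Consequently, at least $N^{1-2\delta}$ nodes of $A_J$ each have at least $N^{1-2\delta}$ such partners in $A_J$. Apply (C) first to the set of these nodes, and then to the set of partners of each one. All but a fraction $o_f(1)\alpha$ of the pairs of nodes are then within distance $L+C\delta\ln N$, so whp

$$
E'\ln N\ge\ln\nu-\alpha-C\varepsilon\alpha.\tag{17}
$$

Because $E\ge E'$ for every $f$, it also follows that $E\ln N\to\ln\nu$, in agreement with Ref. [5]. As $\varepsilon$ is arbitrary, Eqs. (14) and (17) prove (I).

To locate the crossover, note that a power law with $\gamma\ge0$ has $P(k_{\min})\ge1/K$, so all our estimates are uniform in $\gamma$. Moreover, $\sigma\asymp\nu-b\asymp(1+1/k_{\min})^{-\gamma}$, and hence

$$
\sigma\ln\ln(1/f)\asymp(1+1/k_{\min})^{\gamma_*-\gamma}.
$$

If $\gamma\le\gamma_*-C$ with $C$ large, Eq. (3) gives $\alpha_L\le f/4$, whereas $\alpha_S\ge f/2$.

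Now let $\gamma\ge\gamma_*+C$. We use Eqs. (8) and (9), with $b^{j+j_0}\le C(\epsilon)\ln(1/f)$. Choosing first $\epsilon$ small, then $C$ large, and then $f$ small, we obtain $\alpha_L\ge(1-K^{-2}/4)f$. On the other hand, $m\to1$ as $\gamma\to\infty$, and $\gamma_*\to\infty$ as $f\to0$. Thus $\alpha_S\le m^2(1-\nu^{-2})f\le(1-K^{-2}/2)f$. This proves (II).

We finally consider strong attacks. A short-range attack of size $f$ contains whp the threshold attack that removes a fraction $f'<f$ on $T$. By Jensen's inequality $1-f'\ge e^{-\nu\Lambda}$, so $\Lambda\to\infty$ as $f'\to1$. Keeping only the one-link segments on alternate links, we see that a path of length $t$ survives with probability at most $(\mathbb Ee^{-\Lambda X/\nu^2})^{\lfloor t/2\rfloor}$. By Eq. (7), the base is below $\nu^{-2}/2$ once $f'$ is close to 1. The expected number of surviving paths of length $t$ from the root then tends to zero as $t$ grows. By (A), only $o(N^2)$ pairs remain connected. At most $CN^{3/2}$ pairs are within distance $\ln N/(2\ln K)$, so $E'\ln N\to0$.

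A long-range attack of size $f<1$ is whp contained in a threshold attack with $f<f'<1$, for which $\Lambda\ge\ln(1/f')/\nu$. It therefore spares the union $H$ of all cycles shorter than $\ell$. Every node of $H$ has at least two links in $H$. With probability bounded away from zero, two lines of label below $\ell$ cover three links at the root of $T$. By (A), whp the number of links of $H$ exceeds its number of nodes by at least $N/C_f$.

We now use a theorem of Krivelevich [16]. Let $c_1>c_2>1$ and $0<a<1$. Suppose that a graph of bounded connectivity has $n$ nodes and at least $c_1n$ links, and that every set of $s\le an$ nodes spans fewer than $c_2s$ links. Then it contains an expander on at least $an$ nodes, with expansion bounded below independently of $n$. The sparsity bound proved above verifies the hypothesis for $H$. An expander has diameter $O(\ln N)$, so $E'\ln N$ is bounded away from zero. This proves (III).

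In summary, we have obtained the leading-order damage of both range-based attacks in the semirandom model. The dominance of short-range links reported in Ref. [3] holds, for weak attacks on large networks, at every finite exponent and by a factor that diverges as $f\to0$. The reversal at large $\gamma$ is real. On 3-regular networks, for example, $D_S/D_L$ lies asymptotically between $1/2$ and $9/16$. The crossover moves to infinity only as the triple logarithm (4), which is consistent with its appearing to be a fixed exponent. The reversal at small $\gamma$, observed with $N=5000$ and $K=500$, does not persist for weak attacks when $N\to\infty$ at fixed $K$. In addition, any positive fraction of the shortest-range links already forms a small world on a positive fraction of the nodes, whereas a small fraction of the longest-range links has no giant component. Our proofs give no numerical value for how small $f$ must be. They leave open the comparison at intermediate $f$, as well as networks with unbounded connectivities and growth models.

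---

[1] D. J. Watts and S. H. Strogatz, Nature (London) **393**, 440 (1998).

[2] D. J. Watts, *Small Worlds* (Princeton University Press, Princeton, 1999).

[3] A. E. Motter, T. Nishikawa, and Y.-C. Lai, Phys. Rev. E **66**, 065103(R) (2002).

[4] B. Gong, J. Liu, L. Huang, K. Yang, and L. Yang, arXiv:0708.0150.

[5] R. van der Hofstad, G. Hooghiemstra, and P. Van Mieghem, Random Struct. Algorithms **27**, 76 (2005).

[6] H. Bonneau, A. Hassid, O. Biham, R. Kühn, and E. Katzav, Phys. Rev. E **96**, 062307 (2017).

[7] M. Pandey and R. van der Hofstad, arXiv:2303.16596.

[8] G. Blanc, arXiv:2310.09286, following work of Benjamini, Jonasson, Schramm, and Tykesson on the hyperbolic plane.

[9] V. Latora and M. Marchiori, Phys. Rev. Lett. **87**, 198701 (2001).

[10] B. Bollobás, *Random Graphs* (Academic Press, London, 1985).

[11] S. Bhamidi, R. van der Hofstad, and G. Hooghiemstra, Ann. Probab. **45**, 2568 (2017).

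[12] P. Mörters and M. Ortgiese, Bernoulli **14**, 277 (2008).

[13] R. Lyons, R. Pemantle, and Y. Peres, Ann. Probab. **23**, 1125 (1995).

[14] I. Benjamini, G. Kozma, and N. Wormald, Random Struct. Algorithms **45**, 383 (2014).

[15] T. Łuczak, Discrete Math. **91**, 61 (1991).

[16] M. Krivelevich, SIAM J. Discrete Math. **32**, 611 (2018), Theorem 1.
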